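# Optimal Quantum Advantage in a Shared Randomness Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha *et al.* showed that two qubits outperform two classical bits in generating shared randomness. They used the non-monopolizing social subsidy game with three or four restaurants, and left the optimal payoffs of the general game open. We solve the game for every number of restaurants and every local dimension. The optimal classical payoff has a closed form, and a pair of $d$-level quantum systems earns exactly as much as a pair of $d^2$-level classical systems. We also find the exact optimum under depolarizing noise for $d^2$ restaurants. In every dimension, it shows that an entanglement-breaking channel beats the noiseless classical channel of the same size. Separable states alone already give a quadratic advantage in the number of levels. Finally, any fixed number of players can win the game with $n$ restaurants perfectly using local dimension $n^{1/2+o(1)}$. This exponent is optimal, and classical players need $n$ levels.

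## 1 Introduction

Distant parties who cannot communicate must draw any correlation between their outputs from a system distributed in advance. If the size of that system is limited, it matters whether it is classical or quantum, even when each party performs one fixed measurement. This is one of the simplest settings in which a quantum advantage can be proved and tested.

Guha *et al.* [1] exhibited such an advantage through a game $\mathbb G(n)$, in which two players try to choose different restaurants out of $n$, with all pairs equally likely. Two qubits win perfectly for $n=3,4$, whereas two bits do not. The authors listed the optimal classical payoff in three small cases. They asked for the optimal classical and quantum payoffs for general $n$, and for extensions to larger systems and more parties. The case $n=3$ has since been realized with photons [2]. Related qubit and qutrit tests certify non-projective measurements [3, 4], with classical bounds that are partly numerical.

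The classical and quantum sizes needed to generate a given distribution exactly are its nonnegative rank and its positive semidefinite (psd) rank [5, 6]. For other distributions these ranks are known to be much further apart than in this game [5, 7], and the effect of noise on such gaps is studied in [8]. Perfect play in $\mathbb G(n)$ corresponds to the nonequality matrix. Lee, Wei and de Wolf [9] showed that this matrix of order $d^2$ has psd rank $d$ for odd $d$, and gave nearly tight bounds in general. Heinosaari, Kerppo and Leppäjärvi [10, 11] observed that a symmetric informationally complete (SIC) measurement gives the same conclusion in any dimension where one is available. These results decide when perfect play is possible. They do not give the best payoff when it is not.

In this work we determine that payoff for all parameters. The main step is a sharp inequality for the entry sum of a low-rank matrix. Classical strategies attain it, and so do quantum strategies, through a variational construction that needs no SIC measurement. We then treat noise, separable states and many players.

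## 2 Results

### 2.1 Shared coins and quoins

We keep the terminology of [1]. A *two-$m$-coin* is a probability distribution on $[m]\times[m]$, where $[m]=\{1,\dots,m\}$. The players process it with local stochastic maps. A *two-$d$-quoin* is a state on $\mathbb C^d\otimes\mathbb C^d$, which they measure with local POVMs. Coins are the special case of diagonal states and diagonal POVMs. The players have no other common randomness. Throughout, $m,d,n\ge2$.

In $\mathbb G(n)$, Alice and Bob output $i,j\in[n]$ with probability $P(ij)$ and receive
$$\mathcal R(P)=\min_{i\ne j}P(ij).$$
Let $\mathcal R_C(n,m)$ and $\mathcal R_Q(n,d)$ be the optimal payoffs with a two-$m$-coin and a two-$d$-quoin.

Write $J$ for an all-ones matrix, $\mathbf 1$ for an all-ones vector, and $|X|$ for the sum of the entries of $X$. Let $K_n=J-I$ be of order $n$. The payoff never exceeds $1/(n(n-1))$, and it equals this value only for $P=K_n/|K_n|$. We call this *perfect play*.

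We will use a standard normalization argument (compare [6, 9]).

**Lemma 1.** *Let $W\succeq0$ act on $(\mathbb C^d)^{\otimes k}$, and let $A^l_i\succeq0$ act on $\mathbb C^d$. Suppose that*
$$M(i_1,\dots,i_k)=\operatorname{Tr}\big[W\,(A^1_{i_1}\otimes\dots\otimes A^k_{i_k})\big]$$
*is not identically zero. Then $M/|M|$ is generated by local POVMs on a state of local dimension $d$. The state is separable if $W$ is. The strategy is classical if all the operators are diagonal.*

*Proof.* Put $S_l=\sum_iA^l_i$ and $S=\bigotimes_lS_l$. Use the state $S^{1/2}WS^{1/2}/|M|$ and the effects $S_l^{-1/2}A^l_iS_l^{-1/2}$, with inverses taken on supports. Add the projector onto $\ker S_l$ to one effect of party $l$. This completes the POVM and changes no probability. ∎

### 2.2 Optimal quantum advantage

For $r\ge2$ define
$$
T(n,r)=\begin{cases}n(n-1), & n\le r,\\[2pt] n^2-r+\min\Big\{1,\dfrac{(n-r)^2}{r-1}\Big\}, & n>r.\end{cases}\tag{1}
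$$

#### 2.2.1 The classical optimum

The following bound depends only on the rank, so it will serve for both coins and quoins.

**Lemma 2.** *Let $M$ be a real $n\times n$ matrix of rank at most $r$, with $M_{ii}\ge0$ and $M_{ij}\ge1$ for $i\ne j$. Then $|M|\ge T(n,r)$.*

*Proof.* The case $n\le r$ is immediate, so let $c=n-r\ge1$. Write $M=J-I+E$, where $E$ has nonnegative entries. Since $|M|=n(n-1)+|E|$, we must show that
$$|E|\ge c+\min\{1,\,c^2/(r-1)\}.\tag{2}$$

We may assume $|E|<c+1$. Then at most $c$ rows of $E$ have sum at least $1$. After relabelling, each of the first $r$ rows has sum less than $1$. Split $E$ into blocks $E_{11},E_{12},E_{21},E_{22}$, with $E_{11}$ of size $r\times r$, and put
$$e=|E_{11}|,\qquad G=(I-E_{11})^{-1}=\sum_{t\ge0}E_{11}^t .$$
The series converges because the row sums of $E_{11}$ are below $1$. Thus $G$ is entrywise nonnegative and $|G|\ge r$.

The choice of rows gives $E_{12}\mathbf 1\le(I-E_{11})\mathbf 1$ entrywise. Hence $GE_{12}\mathbf 1\le\mathbf 1$, and so
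$$|E_{21}GE_{12}|\le|E_{21}|.\tag{3}$$

Now consider the bordered matrix
$$
N=\begin{pmatrix}I-E_{11}&-E_{12}&\mathbf 1\\-E_{21}&I-E_{22}&\mathbf 1\\ \mathbf 1^{\intercal}&\mathbf 1^{\intercal}&1\end{pmatrix}.
$$
The Schur complement of its last entry is $-M$, so $\operatorname{rank}N\le r+1$. The Schur complement of the invertible block $I-E_{11}$ therefore has rank at most one. It equals
$$
\begin{pmatrix}I-E_{22}-E_{21}GE_{12}&u\\ v^{\intercal}&1-|G|\end{pmatrix},
\qquad u=\mathbf 1+E_{21}G\mathbf 1,\quad v^{\intercal}=\mathbf 1^{\intercal}+\mathbf 1^{\intercal}GE_{12}.
$$
Its last entry is nonzero, which forces
$$E_{22}+E_{21}GE_{12}=I+\frac{uv^{\intercal}}{|G|-1}.$$
The vectors $u,v$ have $c$ entries, each at least $1$. Summing all entries and using (3), we obtain
$$|E|\ \ge\ e+|E_{21}|+|E_{22}|\ \ge\ e+c+\frac{c^2}{|G|-1}.\tag{4}$$

In particular $e<1$. Since $|E_{11}^t|\le e^t$ for $t\ge1$, and $r\ge2$,
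$$|G|-1\le r-1+\frac e{1-e}\le\frac{r-1}{1-e}.$$
Substituting in (4) gives
$$|E|-c\ge e+(1-e)\frac{c^2}{r-1}.$$
The right side is a convex combination of $1$ and $c^2/(r-1)$, which proves (2). ∎

Next we show that perfect play in one game gives good play in all the others.

**Lemma 3.** *If a two-$d$-quoin plays $\mathbb G(r)$ perfectly, then for every $n$ some two-$d$-quoin earns $1/T(n,r)$ in $\mathbb G(n)$. The same holds within separable states, and within classical coins.*

*Proof.* Let $X,Y$ be nonnegative $n\times r$ matrices. Replace the effects $A_a,B_b$ of the perfect strategy by $\sum_aX_{ia}A_a$ and $\sum_bY_{jb}B_b$. By Lemma 1, the matrix $M=XK_rY^{\intercal}$ can be generated after normalization, by a strategy of the same kind. It suffices to find such an $M$ with all off-diagonal entries at least $1$ and with $|M|=T(n,r)$.

For $n\le r$, take a principal submatrix of $K_r$. For $n>r$, let $e_1,\dots,e_r$ be the unit row vectors and put $w=\mathbf 1^{\intercal}/(r-1)$. There are two choices.

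1. Let $X$ have rows $e_1,\dots,e_{r-1},e_r,\dots,e_r$, and let $Y$ have rows $e_1,\dots,e_{r-1},w,\dots,w$. Then $M$ is the all-ones matrix with its first $r-1$ diagonal entries set to zero. So $|M|=n^2-r+1$.

2. Let $X=Y$ have rows $e_1,\dots,e_r,w,\dots,w$. Then
$$M=\begin{pmatrix}K_r&J\\J&\frac r{r-1}J\end{pmatrix},\qquad |M|=n^2-r+\frac{(n-r)^2}{r-1}.$$

The smaller of the two sums is $T(n,r)$. ∎

**Theorem 1.** *For all $n,m\ge2$, we have $\mathcal R_C(n,m)=1/T(n,m)$.*

*Proof.* A distribution obtained from a two-$m$-coin $\mathcal C$ has the form $P=S_A\,\mathcal C\,S_B^{\intercal}$, so its rank is at most $m$. If $\mathcal R(P)>0$, Lemma 2 applied to $P/\mathcal R(P)$ gives $1/\mathcal R(P)\ge T(n,m)$. Conversely, the coin $K_m/|K_m|$ plays $\mathbb G(m)$ perfectly, and Lemma 3 applies. ∎

#### 2.2.2 The quantum optimum

We need perfect play in $\mathbb G(d^2)$ with local dimension $d$. The proof below is a group-covariant form of the classical maximal-volume argument behind Auerbach's lemma. Let $|\Phi_d\rangle=d^{-1/2}\sum_a|aa\rangle$.

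**Lemma 4.** *For every $d\ge2$ there are POVMs $\{A_g\}$ and $\{B_g\}$ on $\mathbb C^d$, with $d^2$ outcomes each, such that $\operatorname{Tr}A_g=\operatorname{Tr}B_g=1/d$ and*
$$\langle\Phi_d|A_g\otimes B_h|\Phi_d\rangle=\frac{1-\delta_{gh}}{d^2(d^2-1)}.$$

*Proof.* Let $U_g$, $g\in\mathbb Z_d^2$, be the Weyl (clock and shift) unitaries. For an operator $Y$ write $Y_g=U_gYU_g^\dagger$. Then $(Y_g)_h=Y_{g+h}$ and $\sum_gY_g=d\operatorname{Tr}(Y)\,I$.

For a state $\sigma$, let $V(\sigma)$ be the absolute determinant of the $d^2$ vectors $\sigma_g$ in the real space of Hermitian operators. The Weyl operators form an orthogonal basis, and conjugation acts on them through distinct characters of $\mathbb Z_d^2$. Therefore $V(\sigma)>0$ whenever $\operatorname{Tr}(\sigma U_g)\ne0$ for all $g$, which holds for a generic state.

Choose $\sigma$ maximizing $V$ over all states. Then $\{\sigma_g\}$ is a basis. Let $L$ be the Hermitian operator with $\operatorname{Tr}(L\sigma_h)=\delta_{0h}$. By covariance,
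$$\operatorname{Tr}(L_g\sigma_h)=\delta_{gh}.$$
Moreover $\sum_gL_g=I$, because both sides have inner product $1$ with every $\sigma_h$.

Let $\tau$ be any state. We have $\tau_h=\sum_gC_{gh}\sigma_g$ with $C_{gh}=\operatorname{Tr}(L_g\tau_h)$. Every diagonal entry of $C$ equals $\operatorname{Tr}(L\tau)$. For small $t>0$,
$$
\frac{V((1-t)\sigma+t\tau)}{V(\sigma)}=\det\big(I+t(C-I)\big)=1+t\,d^2\big(\operatorname{Tr}(L\tau)-1\big)+O(t^2).
$$
Maximality gives $\operatorname{Tr}(L\tau)\le1$ for every state $\tau$, that is, $L\preceq I$. Consequently
$$A_g=\frac{\sigma_g^{\intercal}}d,\qquad B_g=\frac{I-L_g}{d^2-1}$$
are POVMs. Within each POVM the effects have equal traces, which must be $1/d$. The claimed probabilities follow from $\langle\Phi_d|A\otimes B|\Phi_d\rangle=\operatorname{Tr}(A^{\intercal}B)/d$. ∎

**Theorem 2.** *For all $n,d\ge2$,*
$$\mathcal R_Q(n,d)=\frac1{T(n,d^2)}=\mathcal R_C(n,d^2).$$
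*A two-$d$-quoin can beat every two-$m$-coin in $\mathbb G(n)$ if and only if $m<\min\{n,d^2\}$.*

*Proof.* The rows of $P(ij)=\operatorname{Tr}[\rho(A_i\otimes B_j)]$ depend linearly on $A_i$, which lies in a real space of dimension $d^2$. So $\operatorname{rank}P\le d^2$, and Lemma 2 gives the upper bound. Lemmas 3 and 4 attain it.

For $r<n$ we have $T(n,r+1)\le n^2-r<T(n,r)$, and $T(n,r)$ is constant for $r\ge n$. This gives the last statement. ∎

Theorems 1 and 2 answer the question left open in [1]. In particular, two qubits earn $3/64$ for $n=5$ and $1/(n^2-3)$ for all $n\ge6$. Two bits earn $1/(n^2-1)$ for all $n\ge3$.

**Table 1.** Optimal payoffs. The starred entries are the values listed in [1].

| Resource | $n=3$ | $n=4$ | $n=5$ | $n=6$ | $n=10$ |
|---|---|---|---|---|---|
| two bits | 1/8\* | 1/15\* | 1/24 | 1/35 | 1/99 |
| two trits | 1/6 | 2/27\* | 1/23 | 1/34 | 1/98 |
| two qubits | 1/6\* | 1/12\* | 3/64 | 1/33 | 1/97 |
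| two qutrits | 1/6 | 1/12 | 1/20 | 1/30 | 8/729 |

**Remark 1.** Projective measurements on two $d$-level systems, followed by local post-processing, generate only what a two-$d$-coin generates [2, 3]. So $1/T(n,d)$ is also the exact threshold for using $\mathbb G(n)$ to certify non-projective measurements, for all $n$ and $d$.

### 2.3 Noise-robust quantum advantage

#### 2.3.1 Distribution through a depolarizing channel

Let Alice prepare any bipartite state $\tau$ and send a $d$-level part of it to Bob through the channel
$$\Lambda_p(Y)=pY+(1-p)\operatorname{Tr}(Y)\,I/d,\qquad 0\le p\le1.$$
The input $\Phi_d$ produces the isotropic state $p|\Phi_d\rangle\langle\Phi_d|+(1-p)I/d^2$. For comparison, a noiseless $m$-level classical channel has optimal payoff $\mathcal R_C(n,m)$. Indeed, it can distribute any two-$m$-coin, and it yields only distributions of rank at most $m$.

**Theorem 3.** *For every input state and all measurements, the payoff obtained through $\Lambda_p$ satisfies*
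$$\mathcal R\le\frac{n-1+p}{n^2(n-1)}.\tag{5}$$
*For $n=d^2$, the isotropic state attains this bound. In $\mathbb G(d^2)$, the channel $\Lambda_p$ beats the noiseless $m$-level classical channel whenever $m<d^2$ and $p\ge m/d^2$. It beats the noiseless $d$-level classical channel if and only if*
$$p>p_d:=\frac{(d-1)(d^2-1)}{d^4-d+1}.$$

*Proof.* The shared state is $p\tau+(1-p)\tau_A\otimes I/d$. Let $a_i$ be Alice's outcome probabilities, and put $b_i=\operatorname{Tr}(B_i)/d$. Both are probability vectors, and $P(ii)\ge(1-p)a_ib_i$. Hence
$$(n-1)\mathcal R\le a_i-P(ii)\le a_i\big(1-(1-p)b_i\big).$$
Take square roots, sum over $i$, and apply the Cauchy–Schwarz inequality. This gives $n\sqrt{(n-1)\mathcal R}\le\sqrt{n-1+p}$, which is (5).

For $n=d^2$, the POVMs of Lemma 4 on the isotropic state give
$$P(gh)=\frac{p}{n(n-1)}+\frac{1-p}{n^2}\qquad(g\ne h),$$
which equals the right side of (5).

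Write $T=T(n,m)$ with $m<n$. This payoff exceeds $1/T$ exactly when
$$p>\frac{(n-1)(n^2-T)}{T}.$$
Since $n^2-T<m$ and $T>n(n-1)$, this threshold is below $m/n$. For $m=d$ we have $T=d^4-d+1$, and the threshold is $p_d$. ∎

The isotropic state is separable, and $\Lambda_p$ is entanglement breaking, for $p\le1/(d+1)$ [12]. Since
$$(d+1)p_d=\frac{(d^2-1)^2}{d^4-d+1}<1,$$
in every dimension some channel of zero quantum capacity beats the perfect classical channel of the same size.

For qubits, the strategies of [1] meet (5) at $n=3$ and $n=4$. The thresholds $1/4$ and $1/5$ found there are therefore optimal over all inputs and measurements.

#### 2.3.2 Advantage without entanglement

Quantum discord is necessary for any advantage [1]. We now show that discord without entanglement is enough for a quadratic advantage, although not for the full one.

**Theorem 4.** *Let $n_{\rm sep}(d)$ be the largest $n$ for which a separable two-$d$-quoin plays $\mathbb G(n)$ perfectly. Then*
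$$\frac{d(d-1)}2\le n_{\rm sep}(d)\le(d-1)^2+1 .$$
*Moreover, $n_{\rm sep}(d)>d$ if and only if $d\ge3$. For $d\ge3$ and every $n$, some separable two-$d$-quoin earns at least $\mathcal R_C\big(n,d(d-1)/2\big)$.*

*Proof. Lower bound.* Let $\psi$ be uniform on $\{\pm1\}^d$, and take the separable operator $W=\mathbb E\,[\psi\psi^{\intercal}\otimes\psi\psi^{\intercal}]$. Label the restaurants by pairs $x=\{a,b\}\subset[d]$, and set
$$A_x=\tfrac12(|a\rangle+|b\rangle)(\langle a|+\langle b|),\qquad B_x=\tfrac12(|a\rangle-|b\rangle)(\langle a|-\langle b|).$$
The signs $\chi_x=\psi_a\psi_b$ have mean zero and are orthonormal. Thus
$$\operatorname{Tr}[W(A_x\otimes B_y)]=\mathbb E\,(1+\chi_x)(1-\chi_y)=1-\delta_{xy}.$$
Lemma 1 gives perfect play for $n=d(d-1)/2$. Lemma 3 then gives the statement for all $n$.

This value of $n$ exceeds $d$ when $d\ge4$. For $d=3$, work in the subspace $\mathbf 1^\perp\subset\mathbb C^4$. For each pair $x=\{a,b\}\subset[4]$, let $w_x=|a\rangle-|b\rangle$ and let $\bar x$ be the complementary pair. Put
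$$W=\sum_xw_xw_x^\dagger\otimes w_{\bar x}w_{\bar x}^\dagger,$$
and let $A_i=B_i$ be the compression of $|i\rangle\langle i|$ to $\mathbf 1^\perp$. Then $\operatorname{Tr}[W(A_i\otimes B_j)]$ counts the pairs that contain $i$ but not $j$. This number is $2(1-\delta_{ij})$, so $n_{\rm sep}(3)\ge4$.

*Upper bound.* We use a weighted form of the realignment argument [13]. Suppose that $\rho=\sum_\lambda q_\lambda\,\alpha_\lambda\otimes\beta_\lambda$ plays perfectly with POVMs $\{A_i\},\{B_j\}$. Here $\alpha_\lambda,\beta_\lambda$ are states and the $q_\lambda>0$ sum to one. With inverses taken on supports, define
$$\hat A_i=\rho_A^{1/4}A_i\,\rho_A^{1/4},\qquad\hat\alpha_\lambda=\rho_A^{-1/4}\alpha_\lambda\,\rho_A^{-1/4},$$
and define $\hat B_j,\hat\beta_\lambda$ in the same way from $\rho_B$. Regard these as real column vectors under the Hilbert–Schmidt inner product, and put
$$F=\sum_\lambda q_\lambda\,\hat\alpha_\lambda\hat\beta_\lambda^{\intercal},\qquad H=\sum_i\hat B_i\hat A_i^{\intercal}.$$
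Then $P(ij)=\hat A_i^{\intercal}F\hat B_j$, so $P$ and $FH$ have the same nonzero eigenvalues.

The Hilbert–Schmidt norm of a positive operator is at most its trace. By Cauchy–Schwarz and $\operatorname{Tr}(\rho_AA_i)=1/n$,
$$
\|\hat\alpha_\lambda\|_2^2\le\big(\operatorname{Tr}\rho_A^{-1/2}\alpha_\lambda\big)^2\le\operatorname{Tr}\rho_A^{-1}\alpha_\lambda,
\qquad
\|\hat A_i\|_2^2\le\big(\operatorname{Tr}\rho_A^{1/2}A_i\big)^2\le\frac{\operatorname{Tr}A_i}n .
$$
Hence $\sum_\lambda q_\lambda\|\hat\alpha_\lambda\|_2^2\le d$ and $\sum_i\|\hat A_i\|_2^2\le d/n$, and likewise for Bob. The trace norms therefore satisfy $\|F\|_1\le d$ and $\|H\|_1\le d/n$.

Let $\mu_j$ be the eigenvalues of $FH$, and let $s_j(\cdot)$ denote singular values in decreasing order. The inequalities of Weyl and Horn [14, §3.3] give
$$\sum_j|\mu_j|^{1/2}\le\sum_j\big(s_j(F)s_j(H)\big)^{1/2}\le\big(\|F\|_1\|H\|_1\big)^{1/2}\le\frac d{\sqrt n}.$$
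The matrix $P=K_n/|K_n|$ has the eigenvalue $1/n$ once and the eigenvalue $-1/(n(n-1))$ with multiplicity $n-1$. The left side thus equals $(1+\sqrt{n-1})/\sqrt n$, and $n\le(d-1)^2+1$ follows. For $d=2$ this gives $n_{\rm sep}(2)\le2$. ∎

### 2.4 Quantum advantage with many players

In the game $\mathbb G_k(n)$ there are $k\le n$ players. Their payoff is the minimum of $P(i_1,\dots,i_k)$ over all tuples of distinct restaurants. Perfect play means generating the uniform distribution on these tuples.

Antisymmetric states are a familiar way to avoid collisions [15], but their direct use takes one level per restaurant. We combine them with the following result.

**Proposition 1** (Wei, Zhang and Ge [16]). *Fix $k\ge3$. As $q\to\infty$, there are a set $V$ of size at least $q^{2-o(1)}$ and maps $h_1,\dots,h_k:V\to[q]$ such that every $k$-element subset of $V$ is mapped injectively by at least one $h_a$.*

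A *rainbow cycle* consists of distinct points $v_1,\dots,v_\ell$ and distinct indices $a_1,\dots,a_\ell$, with $2\le\ell\le k$, such that
$$h_{a_j}(v_j)=h_{a_j}(v_{j+1})\quad\text{for all }j,\qquad v_{\ell+1}=v_1.$$
The link between such cycles and perfect hashing is due to Shangguan and Ge [17]. We include the direction we need.

**Lemma 5.** *In Proposition 1, deleting at most $kq$ points leaves a set with no rainbow cycle.*

*Proof.* While some remaining point is the only one with its value of some $h_a$, delete it. Each pair consisting of an index and a value causes at most one deletion, so at most $kq$ points are removed.

Suppose a rainbow cycle of length $\ell$ survives. For each of the $k-\ell$ indices $a$ that it does not use, add a surviving point other than $v_1$ with the same $h_a$-value as $v_1$. The resulting set has at most $k$ points, and no $h_a$ is injective on it. Enlarging it to $k$ points contradicts Proposition 1. ∎

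**Theorem 5.** *Fix $k\ge3$. Perfect classical play in $\mathbb G_k(n)$ needs exactly $n$ levels per player. The least local dimension for perfect quantum play is $n^{1/2+o(1)}$.*

*Proof.* Under perfect play, any two players have joint distribution $K_n/|K_n|$, which has rank $n$. This forces $m\ge n$ classically and $d\ge\sqrt n$ for quantum systems. Sharing the target distribution itself shows that $m=n$ suffices.

For the quantum construction, Lemma 5 gives $n$ points without rainbow cycles over an alphabet of size $q=n^{1/2+o(1)}$. Identify these points with the restaurants. Each player holds $\mathbb C^k\otimes\mathbb C^q$. For a point $v$ and for $x\in[q]^k$, define
$$
|\phi_v\rangle=\sum_{a=1}^k|a,h_a(v)\rangle,\qquad
|\Psi_x\rangle=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\bigotimes_{l=1}^k|\pi(l),x_{\pi(l)}\rangle .
$$
Take $W=\sum_x|\Psi_x\rangle\langle\Psi_x|$, and give every player the operators $|\phi_v\rangle\langle\phi_v|$. The array in Lemma 1 is then
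$$M(v_1,\dots,v_k)=\sum_{x\in[q]^k}(\det D_x)^2,$$
where $(D_x)_{la}=1$ if $h_a(v_l)=x_a$, and $(D_x)_{la}=0$ otherwise.

If two of the points coincide, every $D_x$ has two equal rows, so $M=0$.

Now let the points be distinct. Suppose two permutations $\pi\ne\pi'$ both contribute nonzero terms to the same $\det D_x$. Follow a nontrivial cycle $l_1,\dots,l_\ell$ of $\pi'^{-1}\pi$, and put $a_j=\pi(l_j)=\pi'(l_{j+1})$. Then
$$h_{a_j}(v_{l_j})=x_{a_j}=h_{a_j}(v_{l_{j+1}}),$$
which is a rainbow cycle. Hence at most one permutation contributes for each $x$. Each permutation contributes for exactly one $x$, so $M=k!$.

Thus $M$ is constant on tuples of distinct points and zero elsewhere. Lemma 1 gives perfect play in local dimension $kq=n^{1/2+o(1)}$. ∎

## 3 Discussion

The two-player subsidy game is now solved in both theories. Its optimal payoff depends on a $d$-level system only through the dimension of the space of local observables, which is $d$ for a classical system and $d^2$ for a quantum one. The advantage found in [1] for three and four restaurants is the first case of this rule. An advantage of quadratic order in the number of levels remains at any fixed positive visibility, for separable states, and, up to a factor $n^{o(1)}$, for any fixed number of players.

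Three questions remain open. The bounds on $n_{\rm sep}(d)$ differ by a factor of about two. The noisy bound (5) holds for all $n$, but we have shown it to be attained only for $n=d^2$, and for qubits at $n=3$. For three or more players, we do not know whether local dimension $O(\sqrt n)$ suffices. The hash families of Proposition 1 have size $o(q^2)$ [16], so that would need a different construction.
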